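\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\metric}{\left\langle\,,\right\rangle}

\begin{document}

\title{An elementary proof of a triviality theorem for expanding gradient
Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pigola, Rimoldi and Setti proved that a complete, expanding, gradient Ricci
soliton is trivial if the gradient of its potential lies in a weighted $L^{p}$
space, $1\leq p\leq+\infty$. We give a short, self-contained proof, based on
the eigenvalue equation satisfied by the potential. One integration by parts
settles every finite $p$, including $p=1$, and one second variation of energy
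settles $p=+\infty$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,\metric)$ be a connected Riemannian manifold of dimension $m$, without
boundary. A smooth function $f:M\rightarrow\mathbb{R}$ makes
$(M,\metric,\nabla f)$ a gradient Ricci soliton, with potential $f$, when
\begin{equation}
Ric+\Hess(f)=\lambda\metric \label{soliton}
\end{equation}
for a real constant $\lambda$. The soliton is expanding if $\lambda<0$. It is
trivial if $f$ is constant, in which case $M$ is Einstein. The simplest
non-trivial expander is the following.

\begin{example*}
On the Euclidean space $\mathbb{R}^{m}$, the function
$f(x)=-\frac{1}{4}|x|^{2}-\frac{m}{2}$ solves (\ref{soliton}) with
$\lambda=-\frac{1}{2}$. It grows quadratically and satisfies
$\Delta f-|\nabla f|^{2}=f$.
\end{example*}

There are no non-trivial compact expanders; see \cite{ELM}. This note is
devoted to the extension of that fact to complete manifolds obtained by
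S.~Pigola, M.~Rimoldi and A.~G.~Setti, \cite[Theorem 2]{PRS}.

\begin{theorem}
\label{th_main}
Let $(M,\metric,\nabla f)$ be a complete, expanding, gradient Ricci soliton.
If $|\nabla f|\in L^{p}(M,e^{-f}\dvol)$ for some $1\leq p\leq+\infty$, then
$f$ is constant.
\end{theorem}

The proof in \cite{PRS} starts from a Bochner-type inequality for $|\nabla f|$
and splits into three cases. For $p=+\infty$ it combines the weighted volume
comparison of \cite{WW} with a volume criterion for the weak maximum principle
at infinity. For $1<p<+\infty$ it uses the Kato inequality and a weighted form
of Yau's $L^{p}$-Liouville theorem, \cite{Y2}. The case $p=1$ is the most
demanding. It needs an $L^{1}$-Liouville theorem with an additional pointwise
growth assumption, which is verified through Z.-H.~Zhang's estimate of
$|\nabla f|$, \cite{Z}. That estimate rests in turn on a lower bound for the
scalar curvature.

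The later proof in \cite{GMR}, given for a wider class of structures, also
applies Liouville-type theorems to $|\nabla f|$. In the bounded case one can
use instead an Omori--Yau principle for the weighted Laplacian, \cite{FG},
\cite{PRRS}; see \cite{YS} for a recent argument of this kind, which covers
non-gradient solitons. The bounded case also follows from the sharp growth
estimate for the potential due to O.~Munteanu and J.~Wang,
\cite[Theorem 5.1]{MW}.

Our proof uses no differential inequality for $|\nabla f|$. After a
normalization, Hamilton's identity says that $f$ is an eigenfunction of its own
weighted Laplacian, $\Delta_{f}f=f$, and we show directly that $f=0$. If this
equation is tested against $|f|^{p-2}f$ times a cut-off function, the error
term is linear in $\nabla f$, which is the quantity controlled by the
assumption. This gives
\[
\left\Vert \left(1-\frac{r}{R}\right)f\right\Vert_{L^{p}(B_{R},\,e^{-f}\dvol)}
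\leq\frac{p}{R}\,\left\Vert \nabla f\right\Vert_{L^{p}(B_{R},\,e^{-f}\dvol)},
\qquad 1\leq p<+\infty,
\]
where $r$ is the distance from the center of the ball $B_{R}$, and it only
remains to let $R\rightarrow+\infty$. The constant does not degenerate at
$p=1$, so this end-point needs no separate treatment. For $p=+\infty$ we
evaluate the same equation at a maximum point of
$\pm f-\frac{\varepsilon}{2}r^{2}$.

No comparison theorem, Liouville theorem, maximum principle at infinity or
curvature estimate is invoked. From Riemannian geometry we take only the
contracted Bianchi and Ricci identities, the Hopf--Rinow and divergence
theorems, and the variation formulas for the energy of a curve.

\section{The basic equation}

Throughout, we fix an origin $o\in M$, we write $r(x)=\mathrm{dist}(x,o)$ and
$B_{R}=\{r<R\}$, and we set
\[
d\mu=e^{-f}\dvol,\qquad
\Delta_{f}u=e^{f}\operatorname{div}(e^{-f}\nabla u)
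=\Delta u-\langle\nabla f,\nabla u\rangle .
\]
The next identity is due to R.~Hamilton, \cite{H}. We include its standard
proof.

\begin{lemma}
\label{lem_hamilton}
On a gradient Ricci soliton, $\Delta_{f}f+2\lambda f$ is constant.
\end{lemma}

\begin{proof}
Let $S$ be the scalar curvature. The trace and the divergence of
(\ref{soliton}) are
\[
S+\Delta f=m\lambda,\qquad
\tfrac{1}{2}\nabla S+\nabla\Delta f+Ric(\nabla f)=0 .
\]
Eliminating $S$ and using (\ref{soliton}) once more, we find
\[
\nabla\Delta f=-2Ric(\nabla f)=\nabla|\nabla f|^{2}-2\lambda\nabla f .
\qedhere
\]
\end{proof}

Suppose now that $\lambda<0$. Multiplying the metric by $-2\lambda$ leaves
$Ric$ and $\Hess(f)$ unchanged and turns $\lambda$ into $-\frac{1}{2}$. By
Lemma \ref{lem_hamilton}, after adding a constant to $f$ we then have
\begin{equation}
Ric+\Hess(f)=-\tfrac{1}{2}\metric,\qquad\Delta_{f}f=f . \label{basic}
\end{equation}
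These operations multiply $r$, $|\nabla f|$ and $\mu$ by positive constants,
and they do not affect the assumptions or the conclusions of the theorems in
this note. We therefore assume (\ref{basic}) in the proofs, where our aim is to
show that $f=0$.

\section{Triviality of expanders under $L^{\infty}$ and growth conditions}

On a compact manifold, the equation $\Delta_{f}f=f$ gives $f\leq0$ at a maximum
point of $f$ and $f\geq0$ at a minimum point. This is the classical proof of
triviality. To repeat it on a complete manifold we produce a maximum point by
penalization, in the manner of H.~Omori and S.-T.~Yau, \cite{O}, \cite{Y1}. The
integration by parts against $t^{2}$ below is the one used in weighted
Laplacian comparison, \cite{WW}, \cite{FLZ}. Since we vary curves and never
differentiate $r$, the cut locus plays no role.

The argument only requires $f$ to grow less than quadratically. In this
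generality the statement was first obtained by Munteanu and Wang, as a
consequence of \cite[Theorem 5.1]{MW}.

\begin{theorem}
\label{th_growth}
A complete, expanding, gradient Ricci soliton $(M,\metric,\nabla f)$ is trivial
if
\[
F(R):=\max_{\{r\leq R\}}|f|=o(R^{2}),\quad\text{as }R\rightarrow+\infty .
\]
\end{theorem}

\begin{proof}
Let $u$ be either $f$ or $-f$, so that $\Delta_{f}u=u$, and let
$\varepsilon>0$. By completeness and the growth assumption,
$u-\frac{\varepsilon}{2}r^{2}$ attains its maximum at some point $x$. Put
$\rho=r(x)$ and let $\gamma:[0,1]\rightarrow M$ be a minimizing geodesic from
$o$ to $x$, of constant speed $\rho\geq0$. Every smooth curve
$c:[0,1]\rightarrow M$ issuing from $o$ satisfies
$r(c(1))^{2}\leq\int_{0}^{1}|\dot{c}|^{2}dt$, and equality holds for $\gamma$.
Hence, among these curves, $\gamma$ maximizes
\[
J(c)=u(c(1))-\frac{\varepsilon}{2}\int_{0}^{1}|\dot{c}|^{2}dt .
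\]
Take a parallel orthonormal frame $E_{1},\dots,E_{m}$ along $\gamma$ and, for
each $i$, the variation $c_{s}(t)=\exp_{\gamma(t)}(stE_{i}(t))$, whose
transversal curves are geodesics. At $s=0$, the variation formulas for the
energy give
\begin{align*}
0&=\frac{d}{ds}J(c_{s})
=\langle\nabla u(x)-\varepsilon\dot{\gamma}(1),E_{i}(1)\rangle,\\
0&\geq\frac{d^{2}}{ds^{2}}J(c_{s})
=\Hess(u)(E_{i}(1),E_{i}(1))
-\varepsilon\int_{0}^{1}\left(1-t^{2}
\langle\mathrm{Rm}(E_{i},\dot{\gamma})\dot{\gamma},E_{i}\rangle\right)dt,
\end{align*}
where $\mathrm{Rm}$ is the curvature tensor. Thus
$\nabla u(x)=\varepsilon\dot{\gamma}(1)$ and, summing over $i$,
\begin{equation}
\Delta u(x)\leq\varepsilon\left(m-\int_{0}^{1}t^{2}
Ric(\dot{\gamma},\dot{\gamma})\,dt\right). \label{secondvar}
\end{equation}
Set $y=f\circ\gamma$. By (\ref{basic}) we have
$-Ric(\dot{\gamma},\dot{\gamma})=\frac{1}{2}\rho^{2}+y''$, so that
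\[
-\int_{0}^{1}t^{2}Ric(\dot{\gamma},\dot{\gamma})\,dt
=\frac{\rho^{2}}{6}+y'(1)-2y(1)+2\int_{0}^{1}y\,dt
\leq\frac{\rho^{2}}{6}+y'(1)+4F(\rho).
\]
We insert this into (\ref{secondvar}) and subtract
$\langle\nabla f,\nabla u\rangle(x)=\varepsilon y'(1)$, obtaining
\[
u(x)=\Delta_{f}u(x)\leq\varepsilon\left(m+\frac{\rho^{2}}{6}+4F(\rho)\right).
\]
By the choice of $x$ it follows that, everywhere on $M$,
\[
u-\frac{\varepsilon}{2}r^{2}\leq u(x)-\frac{\varepsilon}{2}\rho^{2}
\leq\varepsilon\,\sup_{R\geq0}\left(m+4F(R)-\frac{R^{2}}{3}\right).
\]
The supremum is finite and does not depend on $\varepsilon$. Letting
$\varepsilon\rightarrow0$ gives $u\leq0$. Since this holds both for $u=f$ and
for $u=-f$, we conclude that $f=0$.
\end{proof}

\section{Triviality of expanders under $L^{1\leq p<\infty}$ conditions}

Testing an equation against a regularized power of the solution times a cut-off
function is a classical device; see \cite{Y2} and \cite{S}, where the solution
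itself is assumed to be in $L^{p}$. There, the mixed term is absorbed into the
gradient term, at the price of a factor $1/(p-1)$. Here we discard the gradient
term and let the zeroth order term of $\Delta_{f}f=f$ control the mixed one.
For $p=1$ this is close to the global Stokes theorems of \cite{Y2} and
\cite{K}.

\begin{theorem}
\label{th_integral}
A complete, expanding, gradient Ricci soliton $(M,\metric,\nabla f)$ is trivial
if, for some $1\leq p<+\infty$,
\begin{equation}
\liminf_{R\rightarrow+\infty}\frac{1}{R^{p}}\int_{B_{R}}|\nabla f|^{p}d\mu=0 .
\label{condition}
\end{equation}
\end{theorem}

\begin{proof}
The function $\varphi=\max\{1-r/R,0\}$ is Lipschitz, with
$|\nabla\varphi|\leq1/R$, and it has compact support because $M$ is complete.
For $\delta>0$ let $h(t)=t(t^{2}+\delta)^{(p-2)/2}$, so that
\[
h'(t)=\left((p-1)t^{2}+\delta\right)(t^{2}+\delta)^{(p-4)/2}>0,\qquad
|h(t)|\leq(t^{2}+\delta)^{(p-1)/2}.
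\]
Multiply $f=\Delta_{f}f$ by $\varphi^{p}h(f)$ and integrate by parts:
\begin{align*}
\int_{B_{R}}\varphi^{p}h(f)f\,d\mu
&=-\int_{B_{R}}\varphi^{p}h'(f)|\nabla f|^{2}d\mu
-p\int_{B_{R}}\varphi^{p-1}h(f)\langle\nabla\varphi,\nabla f\rangle\,d\mu\\
&\leq\frac{p}{R}\int_{B_{R}}\varphi^{p-1}(f^{2}+\delta)^{(p-1)/2}
|\nabla f|\,d\mu .
\end{align*}
Let $\delta\rightarrow0$, by bounded convergence, and apply H\"{o}lder's
inequality. Denoting by $\Vert\cdot\Vert$ the norm of $L^{p}(B_{R},\mu)$, we
get
\[
\Vert\varphi f\Vert^{p}\leq
\frac{p}{R}\,\Vert\varphi f\Vert^{p-1}\,\Vert\nabla f\Vert ,
\]
where the factor $\Vert\varphi f\Vert^{p-1}$ is absent if $p=1$. Since
$\Vert\varphi f\Vert$ is finite, it follows that
\[
\int_{M}\varphi^{p}|f|^{p}d\mu\leq
\frac{p^{p}}{R^{p}}\int_{B_{R}}|\nabla f|^{p}d\mu .
\]
As $R\rightarrow+\infty$ the left-hand side increases to
$\int_{M}|f|^{p}d\mu$. Hence (\ref{condition}) forces $f=0$.
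\end{proof}

The main result is now immediate.

\begin{proof}[Proof of Theorem \ref{th_main}]
If $p<+\infty$, the integrals in (\ref{condition}) are bounded and Theorem
\ref{th_integral} applies. If $p=+\infty$, then
$|f|\leq|f(o)|+r\sup_{M}|\nabla f|$ and Theorem \ref{th_growth} applies.
\end{proof}

\section{More on the integral conditions}

We close with two comments, neither of which is used above.

\begin{remark}
Besides Theorem \ref{th_main}, the paper \cite{PRS} contains two criteria
expressed through the integrals
$A_{p}(R)=\int_{\partial B_{R}}|\nabla f|^{p}e^{-f}\dvol_{m-1}$. For $p=1$ it
is assumed there that $A_{1}(R)=O(1/(R\log^{\alpha}R))$ for some $\alpha>0$. By
the co-area formula, Theorem \ref{th_integral} shows that
$A_{1}(R)\rightarrow0$ is already enough. For $p>1$ the assumption is
$1/A_{p}\notin L^{1}(+\infty)$. This relaxes $L^{p}$-integrability in a
different direction from (\ref{condition}), and we do not reprove that variant.
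\end{remark}

\begin{remark}
Theorem \ref{th_main} extends to $0<p<1$ if one quotes the estimate of
\cite{Z}: on a complete gradient Ricci soliton there is a constant $c>0$ such
that $|\nabla f|\leq c(1+r)$. Indeed, if $|\nabla f|\in L^{p}(M,\mu)$ with
$0<p<1$, then
\[
\int_{B_{R}}|\nabla f|\,d\mu\leq
c^{1-p}(1+R)^{1-p}\int_{M}|\nabla f|^{p}d\mu=o(R),
\]
so that (\ref{condition}) holds with exponent $1$.
\end{remark}

\end{document}
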